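# One greedy rule for online multistage subset maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bampis, Escoffier, Schewior and Teiller bounded the competitive ratio of online multistage subset maximization in four models, with a separate algorithm and analysis for each. We derive all four upper bounds from one greedy rule and one inequality, used twice per model. The argument also gives more: the two ratios they did not determine exactly are $2$ and $1+\sqrt2$. In their longest proof, the lower bound $4$ under lookahead, we replace a recurrence and a convergence argument by an explicit sequence and the inequality $t(T-t)\le T^2/4$.

## 1. The problem and the result

A ground set $N$ of $n$ elements and a horizon $T$ are known in advance. At step $t=1,\dots,T$, an online algorithm learns a family $\mathcal F_t\subseteq 2^N$ containing $\emptyset$ and a profit function $p_t:\mathcal F_t\to\mathbb R_{\ge0}$. It then picks $S_t\in\mathcal F_t$. Its value is
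$$\mathrm{ALG}=\sum_{t\le T}p_t(S_t)+\sum_{t<T}b(S_t,S_{t+1}).$$
Here $b$ is either the *intersection bonus* $b(S,S')=|S\cap S'|$ or the *Hamming bonus* $b(S,S')=n-|S\triangle S'|$.

In the *static* model all the $\mathcal F_t$ are equal. In the *general* model they are arbitrary. With *lookahead*, the algorithm also sees $\mathcal F_{t+1}$ and $p_{t+1}$ before picking $S_t$.

Let $\mathrm{OPT}$ be the largest value of a feasible sequence. An algorithm is *$c$-competitive* if $\mathrm{OPT}\le c\cdot\mathrm{ALG}$ on every instance. All algorithms are deterministic, and $c^\star$ denotes the best possible ratio.

### Previous results

The main result of Bampis, Escoffier, Schewior and Teiller [1, Table 1] is the following classification, where $o(1)$ refers to $T\to\infty$.

| | static | general |
|---|---|---|
| Hamming | $c^\star=2$ | $1+\sqrt2\le c^\star\le 3+o(1)$ |
| intersection | $2\le c^\star\le2+o(1)$ | $c^\star=\infty$; with lookahead, $c^\star=4$ |

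For the general Hamming model they also obtain $21/8+O(1/T+1/n)$ when profits are submodular and the families are closed under subsets. They leave the exact ratio of that model open. I know of no later improvement or simplification of these results.

### What is new

**Theorem.** *The optimal competitive ratios are:*

| | static | general |
|---|---|---|
| Hamming | $2$ | $1+\sqrt2$ |
| intersection | $2$ | $\infty$; with lookahead, $4$ |

*The upper bounds hold for every $T$. The Hamming lower bounds hold at $T=2$. The intersection lower bounds $2$ and $\infty$ hold for every $T\ge2$. With lookahead, the ratio is at least $4(1-1/T)^2$ for every $T\ge2$.*

This contains the whole classification of [1]. The upper bound $1+\sqrt2$ is new, as is the removal of the $o(1)$ in the static intersection model. Since $1+\sqrt2<21/8$, the separate treatment of submodular profits is no longer needed.

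Sections 2 and 3 contain the entire proof and use no outside result. There are two simplifications.

* **Upper bounds.** The four algorithms of [1] become one. Their thresholds, doubling phases and end-of-horizon case analyses are replaced by substitutions into inequality (1).
* **The lower bound 4.** In [1], the weights are defined by a recurrence, shown to stop growing by a monotone-convergence argument, and then modified in the last steps. The standard lower bound $4$ for online bidding uses a similar limit argument [2]. We give the weights in closed form and check them in one line.

**Credit.** In the static intersection model, our rule is the algorithm `MP-Algo` of [1]. The adversaries in Section 3 are adapted from those of [1], and the four short ones are included mainly for completeness. I recall the idea of discounting foreseen rewards from the work of Jayram et al. [3] on benefit task systems.

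## 2. Upper bounds

For $t<T$, give each $S\in\mathcal F_t$ a *fallback* $\sigma_t(S)$: a set that is already known, at step $t$, to lie in $\mathcal F_{t+1}$. Let
$$h_t(S)=b(S,\sigma_t(S))$$
be the bonus it guarantees, and put $h_T=0$. Fix a weight $\lambda\in(0,1]$.

> **Greedy rule.** Pick $S_t\in\mathcal F_t$ maximizing $\;p_t(S)+b(S_{t-1},S)+\lambda h_t(S)$, where the middle term is omitted for $t=1$.

The rule is optimal when $T=1$, so assume $T\ge2$. Put $H=\sum_{t<T}h_t(S_t)$. For any feasible sequence $X=(X_1,\dots,X_T)$, the set $S_t$ scores at least as much as $X_t$ at step $t$. Summing over $t$ gives
$$\mathrm{ALG}+\lambda H\;\ge\;\sum_{t\le T}p_t(X_t)+\sum_{t<T}\Big(b(S_t,X_{t+1})+\lambda h_t(X_t)\Big).\tag{1}$$

In each model we substitute two sequences for $X$: an optimal sequence $O$, and a sequence of fallbacks. We then eliminate $H$.

### Static model, either bonus: ratio 2

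Take $\sigma_t(S)=S$ and $\lambda=1$, so that $h_t(S)=b(S,S)$ for $t<T$.

Both bonuses satisfy $b(O_t,O_t)\ge b(O_t,O_{t+1})$. Hence $X=O$ gives
$$\mathrm{ALG}+H\ge\mathrm{OPT}.$$

Next take $X=(S_{T-1},S_1,S_2,\dots,S_{T-1})$. Then $X_{t+1}=S_t$, and $X_1,\dots,X_{T-1}$ is a permutation of $S_1,\dots,S_{T-1}$. Hence
$$\mathrm{ALG}+H\ge H+H.$$

So $H\le\mathrm{ALG}$, and $\mathrm{OPT}\le2\,\mathrm{ALG}$. ∎

### General model with lookahead: ratio 4

Let $\sigma_t(S)$ maximize $b(S,\cdot)$ over $\mathcal F_{t+1}$, and take $\lambda=\frac12$.

Since $h_t(O_t)\ge b(O_t,O_{t+1})$, the choice $X=O$ gives
$$\mathrm{ALG}+\tfrac12H\ge\tfrac12\mathrm{OPT}.$$

The choice $X_1=\emptyset$, $X_{t+1}=\sigma_t(S_t)$ gives
$$\mathrm{ALG}+\tfrac12H\ge H.$$

So $H\le2\,\mathrm{ALG}$, and $\mathrm{OPT}\le2\,\mathrm{ALG}+H\le4\,\mathrm{ALG}$. ∎

This argument works for any nonnegative bonus, and the algorithm never looks ahead at profits.

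### General model, Hamming bonus: ratio $1+\sqrt2$

Take $\sigma_t(S)=\emptyset$ and $\lambda=\sqrt2-1$, so that $h_t(S)=n-|S|$ for $t<T$. Write $\mathrm{OPT}=P+B$, where $P$ is the total profit of $O$ and $B$ is its total bonus.

An element of $S_t\cap O_t$ contributes equally to $b(S_t,O_{t+1})$ and to $b(O_t,O_{t+1})$. There are at most $h_t(S_t)+h_t(O_t)$ other elements. Therefore
$$b(S_t,O_{t+1})+h_t(O_t)\ge b(O_t,O_{t+1})-h_t(S_t).$$
Since $\lambda\le1$, the choice $X=O$ gives $\mathrm{ALG}+\lambda H\ge P+\lambda(B-H)$. That is,
$$\mathrm{ALG}\ge P+\lambda B-2\lambda H.\tag{2}$$

The choice $X=(\emptyset,\dots,\emptyset)$ gives $\mathrm{ALG}+\lambda H\ge H+\lambda n(T-1)$. As $n(T-1)\ge B$,
$$\mathrm{ALG}\ge\lambda B+(1-\lambda)H.\tag{3}$$

Add $\sqrt2$ times (3) to (2). Because $\sqrt2\,(1-\lambda)=2\lambda$ and $(1+\sqrt2)\lambda=1$, we obtain
$$(1+\sqrt2)\,\mathrm{ALG}\ge P+B=\mathrm{OPT}.\qquad∎$$

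## 3. Lower bounds

The algorithm is deterministic, so we may build the instance in response to its choices. All profits not mentioned are $0$.

### General model, intersection bonus, with lookahead

**Weights.** Let $T\ge2$ and $m=T-1$. Define the integers
$$s_0=0,\qquad s_t=\frac{m!\;m^{t-1}}{(t-1)!},\qquad a_t=s_t-s_{t-1}\qquad(1\le t\le T).$$
Then $s_t=\frac tm\,s_{t+1}$ for $0\le t<T$, and so $a_t=\frac{T-t}{m}\,s_t$. Thus $a_T=0$, while for $1\le t<T$,
$$0<a_t=\frac{t(T-t)}{m^2}\,s_{t+1}\le\frac{T^2}{4m^2}\,s_{t+1}.\tag{4}$$

**Instance.** There are $T$ *tracks*. Track $i$ consists of blocks $A_{i,1},\dots,A_{i,T}$ with $|A_{i,t}|=a_t$. All blocks are pairwise disjoint, and $N$ is their union. Put $A_{i,0}=\emptyset$.

The feasible sets at step $t$ are $\emptyset$ and, for each *open* track $i$, the set $A_{i,t-1}\cup A_{i,t}$. So the bonus between steps $t$ and $t+1$ is $a_t$ if both steps use the same track, and $0$ otherwise.

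All tracks are initially open. They close by two rules:

1. If the algorithm uses a track at step $t$, that track is closed from step $t+2$ on.
2. If it earns a bonus between steps $t$ and $t+1$, all tracks are closed from step $t+3$ on.

Each $\mathcal F_u$ depends only on $S_1,\dots,S_{u-2}$, so it can be revealed at step $u-1$, as lookahead requires.

**Analysis.** If the algorithm never earns a bonus, then $\mathrm{ALG}=0<a_1\le\mathrm{OPT}$.

Otherwise, suppose its first bonus is between steps $t$ and $t+1$. Its track is closed at step $t+2$, and all tracks are closed after that. Hence $\mathrm{ALG}=a_t$.

Since $t<T$, some track was not used in steps $1,\dots,t$. That track is open through step $\min(t+2,T)$, and following it earns $a_1+\dots+a_{t+1}=s_{t+1}$. This includes the case $t=T-1$, because $a_T=0$. By (4),
$$\mathrm{OPT}\ge s_{t+1}\ge4(1-1/T)^2\,\mathrm{ALG}.\qquad∎$$

### The four bounds without lookahead

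**General, intersection.** Let $\mathcal F_1=\{\emptyset,\{1\},\{2\}\}$. Choose $i\in\{1,2\}\setminus S_1$, and let $\mathcal F_t=\{\emptyset,\{i\}\}$ for $t=2$ and $\mathcal F_t=\{\emptyset\}$ for $t>2$. Then $\mathrm{ALG}=0$ and $\mathrm{OPT}=1$. ∎

**General, Hamming.** Let $n=1$, $T=2$, $\mathcal F_1=\{\emptyset,N\}$ and $p_1(N)=\sqrt2-1$.

* If $S_1=N$, let $\mathcal F_2=\{\emptyset\}$. Then $\mathrm{ALG}=\sqrt2-1$, while $(\emptyset,\emptyset)$ earns $1$.
* If $S_1=\emptyset$, let $\mathcal F_2=\{\emptyset,N\}$ and $p_2(N)=1$. Then $\mathrm{ALG}=1$, while $(N,N)$ earns $1+\sqrt2$.

In both cases the ratio is at least $1+\sqrt2$. ∎

**Static, intersection.** Let $n=T\ge2$, and let the feasible sets be those of size at most $1$. At each step $t\ge2$, give profit $1$ to every singleton not yet picked. The algorithm cannot earn both a profit and a bonus in one step, so $\mathrm{ALG}\le T-1$. Some singleton is not picked before step $T$, and holding it throughout earns $2(T-1)$. ∎

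**Static, Hamming.** Let $T=2$, $n\ge2$ and $\mathcal F=\{\emptyset,\{1\},N\setminus\{1\}\}$. If $S_1=N\setminus\{1\}$, put $Y=\{1\}$; otherwise put $Y=N\setminus\{1\}$. In either case $b(S_1,Y)\le1$. Set $p_2(Y)=n-1$. Then $\mathrm{ALG}\le n$, while $(Y,Y)$ earns $2n-1$. Let $n\to\infty$. ∎

This completes the proof of the Theorem.

## 4. Supplement: Hamming bonus over long horizons

Outside their main table, the authors of [1] prove two Hamming lower bounds as $T\to\infty$: $3/2$ in the static model and about $1.696$ in the general model. Here are short proofs of $3/2$ and $9/5$. They are not needed for the Theorem. Unlike the originals, they use large ground sets and families that are not closed under subsets.

For $k\in\{2,3\}$, let $N=\{0,\dots,k-1\}^T$ and $Y_i=\{x\in N:x_i\ne0\}$ for $1\le i\le T$. Call $Y_i$ *fresh* at step $t$ if it was not picked before step $t$. Some $Y_i$ is fresh at every step. Let $V\le\mathrm{OPT}$ be the value of holding it throughout.

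**Static model ($k=2$).** The feasible sets are $\emptyset,Y_1,\dots,Y_T$. Any two distinct ones have bonus $n/2$. From step $2$ on, give the fresh sets profit $n/2$. The algorithm gains at most $n$ in each such step, whether it stays or moves. So $\mathrm{ALG}\le n(T-1)$, while $V=\frac32n(T-1)$. ∎

**General model ($k=3$).** Only $\emptyset$ and the fresh sets are feasible. We have $b(\emptyset,Y_i)=n/3$, and $b(Y_i,Y_j)=5n/9$ for $i\ne j$. At step $t\ge2$, give the fresh sets profit $4n/5$ if $S_{t-1}=\emptyset$, and profit $0$ otherwise. The gains per step, in units of $n$, are:

| algorithm's move | its gain $g$ | contribution $v$ to $V$ | $g-\frac59v$ |
|---|---|---|---|
| $\emptyset\to\emptyset$ | $1$ | $9/5$ | $0$ |
| $\emptyset\to Y_i$ | $17/15$ | $9/5$ | $2/15$ |
| $Y_i\to\emptyset$ | $1/3$ | $1$ | $-2/9$ |
| $Y_i\to Y_j$, $j\ne i$ | $5/9$ | $1$ | $0$ |

Moves of the second and third kinds alternate, so $\mathrm{ALG}\le\frac59V+\frac2{15}n$. Since $V\ge n(T-1)$, the ratio is at least $9/5-O(1/T)$. ∎

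The exact Hamming ratios in the limit $T\to\infty$ are not determined here.
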